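# Sphere packing for information divergence, and the distributions farthest from a Boltzmann machine

Claude

*Autonomous unpublished manuscript*

## Abstract

Ay asked which distributions maximize the information divergence from an exponential family. For the model of $k$-body interactions among $n$ variables, we prove that the maximum obeys the sphere-packing bound of coding theory, with equality exactly for tight orthogonal arrays. For binary variables this gives the maximum as $n\log 2-\lfloor k/2\rfloor\log n+O_k(1)$.

For pair interactions we prove an exact result. For all large $n$, the maximum is at most $n\log2-\log M$, where $M=4\lceil (n+1)/4\rceil$. Equality holds precisely for the designs obtained from Hadamard matrices of order $M$.

We also prove Rauh's conjectured formula for the best worst-case error of an exponential family of given dimension, and disprove the uniqueness part of his conjecture. Finally, we determine the maximal multi-information of three variables with arbitrary alphabets.

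## 1. Introduction

For an exponential family $\mathcal E$ on a finite set, put $D(P\|\mathcal E)=\inf_{Q\in\mathcal E}D(P\|Q)$. Ay [2] posed the problem of maximizing this function. Logarithms are natural, $H$ is Shannon entropy, and $U$ is the uniform distribution.

The central examples are the interaction models. The *$k$-interaction model* on $\mathbb Z_q^n$ consists of the distributions proportional to $e^f$, where $f$ is a sum of functions of at most $k$ coordinates. Let $D_q(n,k)$ be the maximal divergence from it. This is the worst-case approximation error of the model [11]. It is also the largest amount of correlation that $k$-body interactions can leave unexplained [8]. The case $q=k=2$ is the Ising model with arbitrary couplings and fields, or fully visible *Boltzmann machine*.

### Previous results

- Ay and Knauf [3] solved the case $k=1$.
- Matúš [10] proved $D_q(n,k)\le(n-k)\log q$, which is attained when a suitable MDS code exists (see also [16]). For $q=2$ and $2\le k\le n-2$ no such code exists. To my knowledge, this was the best general upper bound.
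- Rauh [14] solved the first of these missing cases by computer algebra: $D_2(4,2)=1.0132\ldots$. Alexandr and Hoşten [1] gave another algorithm and treated reducible models.
- Gavinsky and Pudlák [7], answering a question of Babai, proved Rao-type lower bounds on the entropy of $k$-wise independent unbiased bits. They showed that equality for $k=2$ requires a Hadamard matrix. This gives the binary inequality of Theorem 1 below for those $P$ whose $k$-marginals are exactly uniform.

In Ay's problem the marginals are free, and a maximizer need not have uniform marginals. Rauh's maximizer for four bits does not.

### New results

Put $V_q(n,t)=\sum_{i\le t}\binom ni(q-1)^i$, and define the Rao numbers
$$R_q(n,2t)=V_q(n,t),\qquad R_q(n,2t+1)=q\,V_q(n-1,t).$$
A *tight orthogonal array of strength $k$* is a set of $R_q(n,k)$ points whose uniform distribution has uniform $k$-marginals.

**Theorem 1 (sphere-packing bound).** For $q\ge2$ and $1\le k<n$,
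$$D_q(n,k)\le n\log q-\log R_q(n,k).$$
A distribution attains this bound if and only if it is uniform on a tight orthogonal array of strength $k$.

The duals of the Hamming and Golay codes are such arrays [9], so they give global maximizers. Thus $D_q(n,2)=(n-r)\log q$ when $q$ is a prime power, $r\ge2$ and $n=(q^r-1)/(q-1)$. Likewise $D_2(23,6)=12\log2$ and $D_3(11,4)=6\log3$.

**Theorem 2 (binary models of every order).** For fixed $k$,
$$D_2(n,k)=n\log2-\lfloor k/2\rfloor\log n+O_k(1).$$
Every global maximizer has entropy $\lfloor k/2\rfloor\log n+O_k(1)$, and its projection onto the model has divergence $O_k(1)$ from $U$. Moreover, $D_2(n+1,2t+1)=D_2(n,2t)$ whenever $2\le 2t<n$.

A *Hadamard design of order $M$* in $\{\pm1\}^n$ is obtained as follows. Take a Hadamard matrix of order $M$ whose first column is all ones, keep $n$ of the other columns, and take the set of rows.

**Theorem 3 (Boltzmann machines).** There is an absolute constant $n_0$ with the following property. Suppose that $n\ge n_0$, or that $n\ge7$ and $4\nmid n$. Put $M=4\lceil(n+1)/4\rceil$. Then
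$$D_2(n,2)\le n\log2-\log M. \tag{1}$$
A distribution attains this bound if and only if it is uniform on a Hadamard design of order $M$. Furthermore, with no assumption on the existence of Hadamard matrices,
$$D_2(n,2)=n\log2-\log n+O(n^{-0.475}).$$

In the stated range, Theorem 3 gives the maximum and all maximizers whenever a Hadamard matrix of order $M$ exists. Such matrices are known for infinitely many orders, including all multiples of four below 2000 [6]. The Hadamard conjecture is *equivalent* to equality in (1) for all $n\ge7$ with $4\nmid n$. Some restriction on $n$ is necessary, since Rauh's value for $n=4$ violates (1).

The next result concerns all exponential families. Rauh [15] conjectured the formula below, and also that the dimension-optimal families containing $U$ are partition models. He proved the lower bound $\log(N/(d+1))$, and the conjecture when $d+1$ divides $N$ or $N\le2(d+1)$.

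**Theorem 4.** For $0\le d<N$, the minimum of $\max_PD(P\|\mathcal E)$ over all $d$-dimensional exponential families on $N$ points is $\log\lceil N/(d+1)\rceil$. The second part of Rauh's conjecture fails for $N=7$, $d=2$.

The divergence from the independence model is the multi-information $I=\sum_iH(X_i)-H(X_1,\dots,X_n)$. For three alphabets of sizes $a\le b\le c$, Ay and Knauf [3] treated the cases where the upper bound $\log ab$ is attained. Rauh [14] computed the first remaining case, $(2,3,3)$.

**Theorem 5.** Let $a\le b\le c$ and $\ell=\max(1,a+b-c)$. The maximal multi-information of three variables with these alphabet sizes is
$$2\log\ \max\sum_{i=1}^{\ell}\sqrt{a_ib_i}.$$
The maximum is over pairs $(a_i,b_i)\ne(0,0)$ of nonnegative integers with $\sum a_i=a$ and $\sum b_i=b$.

For $(2,3,3)$ this recovers Rauh's value $2\log(1+\sqrt2)$.

## 2. Preliminaries

An exponential family on a finite set $\mathcal X$ consists of the distributions proportional to $\nu e^f$ with $f\in T$. Here $\nu$ is a strictly positive reference measure, and $T$ is a real vector space of functions containing the constants. The dimension of the family is $\dim T-1$. Write $P\sim Q$ if $\mathbb E_Pf=\mathbb E_Qf$ for all $f\in T$.

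We use the following standard facts [14, Section 2]. Every $P$ has a unique *projection* $P_{\mathcal E}\in\overline{\mathcal E}$ with $P_{\mathcal E}\sim P$, and $D(P\|\mathcal E)=D(P\|P_{\mathcal E})$. If $\nu$ is uniform, then $P_{\mathcal E}$ maximizes entropy among all $Q\sim P$, and
$$D(P\|\mathcal E)=H(P_{\mathcal E})-H(P)=\log|\mathcal X|-H(P)-D(P_{\mathcal E}\|U). \tag{2}$$
In particular, $D_q(n,k)$ is the largest entropy difference between two distributions with the same $k$-marginals.

## 3. The sphere-packing bound

We compare $P$ and $P_{\mathcal E}$ through the von Neumann entropy of a moment matrix that they share. The use of Jensen's inequality below is the Berezin–Lieb argument behind Wehrl's entropy inequality [18].

**Proposition 6.** Let $\mathcal E$ have uniform reference measure. Let $v_x\in\mathbb C^m$, for $x\in\mathcal X$, be unit vectors with $\mathbb E_Uv_xv_x^*=I/m$. Suppose that the real and imaginary parts of all entries of $x\mapsto v_xv_x^*$ lie in $T$. Given $P$, put
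$$Q=P_{\mathcal E},\qquad \rho=\mathbb E_Pv_xv_x^*,\qquad g(x)=m\,v_x^*\rho\,v_x.$$
Then $gU$ is a probability distribution, and
$$H(P)\ge\log m-\mathbb E_Q\log g, \tag{3}$$
$$D(P\|\mathcal E)\le\log(|\mathcal X|/m)-D(Q\|gU). \tag{4}$$

*Proof.* The matrix $\rho$ is positive semidefinite with trace one, so $g\ge0$ and $\mathbb E_Ug=1$. Let $S(\rho)$ be the Shannon entropy of its eigenvalues.

The Gram matrix of the vectors $\sqrt{P(x)}\,v_x$ has diagonal $P$ and the same nonzero eigenvalues as $\rho$. The diagonal of a Hermitian matrix is the image of its spectrum under a doubly stochastic matrix. Hence $H(P)\ge S(\rho)$.

Since $Q\sim P$, we also have $\rho=\mathbb E_Qv_xv_x^*$. If $Q(x)>0$, then $v_x$ lies in the range of $\rho$, where $\log\rho$ is defined. Concavity of the logarithm, applied in an eigenbasis, gives
$$\log(v_x^*\rho\,v_x)\ge v_x^*(\log\rho)v_x.$$
Averaging over $Q$ yields $\mathbb E_Q\log g\ge\log m-S(\rho)$. This proves (3).

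Now (4) follows from (2), because $D(Q\|gU)=D(Q\|U)-\mathbb E_Q\log g$. ∎

### Proof of Theorem 1

Let $t=\lfloor k/2\rfloor$. Put $J=\{1,\dots,n\}$ if $k$ is even, and $J=\{1,\dots,n-1\}$ if $k$ is odd. Let $B\subseteq\mathbb Z_q^n$ consist of the vectors with at most $t$ nonzero entries in $J$. Then $m:=|B|=R_q(n,k)$. Set
$$\chi_a(x)=e^{2\pi i\,a\cdot x/q},\qquad v_x=m^{-1/2}(\chi_a(x))_{a\in B}.$$
For $a,b\in B$, the function $\chi_{a-b}$ depends on at most $k$ coordinates. Together with orthogonality of characters, this verifies the hypotheses of Proposition 6. The bound follows from (4).

Suppose $P$ attains the bound. Then $Q=gU$ by (4). Write $\widehat Q(c)=\mathbb E_Q\chi_c$. Since
$$g=\frac1m\sum_{a,b\in B}\widehat Q(a-b)\,\overline{\chi_{a-b}},$$
we obtain
$$\widehat Q(c)=\frac{|B\cap(B+c)|}{m}\,\widehat Q(c).$$
Thus $\widehat Q(c)\ne0$ forces $B+c=B$.

Suppose that such a $c$ has $j\ge1$ nonzero entries in $J$. Since $0\in B$, we have $j\le t$. Since $|J|\ge t+1$, some $b\in B$ has exactly $t+1-j$ nonzero entries, all at other positions of $J$. Then $b+c\notin B$, a contradiction. So $c$ vanishes on $J$. For odd $k$, repeat the argument with $J=\{2,\dots,n\}$. In both cases $c=0$, and therefore $Q=U$.

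It follows that $P$ has uniform $k$-marginals, $\rho=I/m$, and $H(P)=\log m$. Also $P(x)\le v_x^*\rho\,v_x=1/m$ for every $x$. Hence $P$ is uniform on $m$ points. The converse follows from (2). ∎

### Proof of Theorem 2

Write binary states as $\pm1$ vectors. We first prove $D_2(n+1,2t+1)=D_2(n,2t)$.

If two distributions on $n+1$ bits have equal $(2t+1)$-marginals, their conditional distributions given the first bit have equal $2t$-marginals. The chain rule for entropy gives "$\le$".

Conversely, take two distributions on $n$ bits with equal $2t$-marginals. In each, replace $x$ by $\xi\cdot(1,x)$, where $\xi$ is an independent uniform sign. Both entropies increase by $\log2$. All odd moments vanish, and the even moments of degree at most $2t$ agree. This gives "$\ge$".

Now let $t=\lfloor k/2\rfloor$. The case $t=0$ follows from Theorem 1, so assume $t\ge1$. Choose $r$ with $n<2^r\le2n$, and choose distinct nonzero $\alpha_1,\dots,\alpha_n\in\mathbb F_{2^r}$. By the BCH bound [9], any $2t$ of the vectors
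$$(\alpha_i,\alpha_i^3,\dots,\alpha_i^{2t-1})\in\mathbb F_2^{rt}$$
are linearly independent. Applying a uniformly random linear functional to them gives $n$ bits with uniform $2t$-marginals and entropy at most $t\log(2n)$. Combining this with (2) and Theorem 1,
$$t\log(n/t)\le\log V_2(n,t)\le n\log2-D_2(n,2t)\le t\log(2n).$$
This proves the asymptotic formula for even $k$, and hence for odd $k$.

Finally, let $P$ be a global maximizer and $Q=P_{\mathcal E}$. We have shown that
$$H(P)+D(Q\|U)=t\log n+O_k(1). \tag{5}$$
Apply Proposition 6 with the characters of degree at most $t$. Then $g$ is a convex combination of squares $f^2$, where $\deg f\le t$ and $\mathbb E_Uf^2=1$. Bonami's inequality $\mathbb E_Uf^4\le9^t$ [12, Chapter 9] gives $\mathbb E_Ug^2\le9^t$. By Jensen's inequality,
$$2\,\mathbb E_Q\log g\le D(Q\|U)+\log\mathbb E_Ug^2.$$
So (3) yields
$$H(P)+\tfrac12D(Q\|U)\ge\log V_2(n,t)-t\log3.$$
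Comparison with (5) gives $D(Q\|U)=O_k(1)$, and then $H(P)=t\log n+O_k(1)$. ∎

## 4. The Boltzmann machine

Put $N=n+1$ and append a coordinate $x_0=1$, so that states are vectors in $\{\pm1\}^N$. For a distribution $P=(p_x)$, define
$$\Sigma=\mathbb E_Pxx^{\mathsf T},\qquad F=\Sigma-I,\qquad s=\|F\|,$$
where $\|\cdot\|$ is the Frobenius norm. These quantities are the same for $P$ and $P_{\mathcal E}$. The diagonal of $F$ is zero, and $\Sigma\preceq(1+s)I$.

### 4.1 Correlations cost entropy

The following is an explicit inequality of "level-two" type; compare [12].

**Lemma 7.** Let $\psi(s)=\frac12(s-\log(1+s))$. Every distribution $Q$ with moment matrix $\Sigma$ satisfies $D(Q\|U)\ge\psi(s)$. Moreover, $\psi(s)>\log(1+s^2/8)$ for $s>0$.

*Proof.* Let $\Sigma_j$ be the principal submatrix on the indices $0,\dots,j$. Put $w_j=\|\Sigma_j-I\|^2$ and $b_j=(\Sigma_{ij})_{i<j}$. Then $w_0=0$, $w_n=s^2$ and $w_j-w_{j-1}=2|b_j|^2$.

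Let $m_j=\mathbb E_Q[x_j\mid x_0,\dots,x_{j-1}]$ and $f_j=\sum_{i<j}\Sigma_{ij}x_i$. We have
$$\mathbb E_Q[m_jf_j]=|b_j|^2,\qquad \mathbb E_Qf_j^2\le(1+\sqrt{w_{j-1}})\,|b_j|^2.$$
By Cauchy–Schwarz, $\mathbb E_Qm_j^2\ge|b_j|^2/(1+\sqrt{w_{j-1}})$. The chain rule and Pinsker's inequality now give
$$D(Q\|U)\ge\frac12\sum_{j=1}^n\mathbb E_Qm_j^2\ge\frac14\sum_{j=1}^n\frac{w_j-w_{j-1}}{1+\sqrt{w_{j-1}}}\ge\frac14\int_0^{s^2}\frac{dw}{1+\sqrt w}=\psi(s).$$
Finally, $\psi(s)-\log(1+s^2/8)$ vanishes at zero and has derivative
$$\frac{s(s-2)^2}{2(1+s)(8+s^2)}. \qquad ∎$$

The main step is the following rigidity statement.

**Proposition 8.** Let $n$ and $M$ be as in Theorem 3. If
$$H(P)+\psi(s)\le\log M, \tag{6}$$
then $s=0$ and $P$ is uniform on $M$ points.

The congruences and quadratic test functions in the proof are familiar from linear programming bounds for codes, in particular those of Best and Brouwer [5]. Here we must also control all $s>0$. Put $j=M-N\in\{0,1,2,3\}$.

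### 4.2 Proof of Proposition 8 when $4\nmid n$

Here $j\le2$, and $n\ge7$ implies $N-j\ge8$. Put $\kappa=\sum p_x^2$. We claim that
$$N+s^2=\sum_{x,y}p_xp_y\langle x,y\rangle^2\ge(N^2-j^2)\kappa+j.$$

- For $j=0$, keep only the diagonal terms.
- For $j=1$, also use that every inner product is odd.
- For $j=2$, we have $\langle x,y\rangle\equiv2\pmod4$ whenever $\prod x_i=\prod y_i$. Such pairs, including the diagonal ones, have total probability at least $1/2$.

The claim rearranges to $M\kappa\le1+s^2/(N-j)$. Hence
$$H(P)\ge-\log\kappa\ge\log M-\log(1+s^2/8).$$
By Lemma 7, (6) forces $s=0$ and $H(P)=-\log\kappa=\log M$. Equality of $H(P)$ and $-\log\kappa$ means that $P$ is uniform on its support. ∎

### 4.3 Proof of Proposition 8 when $4\mid n$

Here $M=N+3$. All implied constants are absolute, and $N$ is sufficiently large. Expectations are under $P$, and $x,y$ range over its support.

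Since $N$ is odd, we may replace each $x$ by $\pm x$ so that $\prod x_i=1$. This preserves $\Sigma$ and keeps distinct states distinct. Now $\langle x,y\rangle\equiv1\pmod4$ for all $x,y$. Define
$$\mu=\mathbb Ex,\qquad\varepsilon_x=Mp_x-1,\qquad\sigma_x=\sum_{y\ne x}p_y(\langle x,y\rangle-1)(\langle x,y\rangle+3).$$
The congruence gives $\sigma_x\ge0$. The omitted term $y=x$ equals $(N-1)(1+\varepsilon_x)$. Adding it and expanding, we find
$$(N-1)\varepsilon_x+\sigma_x=r_x,\qquad\text{where } r_x=x^{\mathsf T}Fx+2(\langle\mu,x\rangle-1). \tag{7}$$
The hypothesis (6) reads
$$\psi(s)\le\mathbb E\log(1+\varepsilon_x). \tag{8}$$

**Step 1: first estimates.** We have
$$|\mu|^4=(\mathbb E\langle\mu,x\rangle)^2\le\mu^{\mathsf T}\Sigma\mu\le(1+s)|\mu|^2,$$
so $|\mu|^2\le1+s$. Averaging (7) therefore gives
$$(N-1)\mathbb E\varepsilon_x+\mathbb E\sigma_x=s^2+2(|\mu|^2-1)\le s^2+2s.$$
By (8), Jensen's inequality and Lemma 7, $\mathbb E\varepsilon_x\ge s^2/8$. Consequently,
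$$s\le\frac{16}{N-9},\qquad \mathbb E\varepsilon_x=O(s/N),\qquad\mathbb E\sigma_x=O(s),\qquad|\mu|^2\ge1-\frac{s^2}2. \tag{9}$$

Let $Y=\{x:p_x\ge1/(2M)\}$, so $|Y|\le2M$. Let $\eta$ be the probability of the complement of $Y$. The quantity $\varepsilon_x-\log(1+\varepsilon_x)$ is nonnegative, and it is at least $\log2-\frac12$ outside $Y$. By (8), its mean is at most $\mathbb E\varepsilon_x$. Thus
$$\eta=O(s/N). \tag{10}$$

**Step 2: the weights on $Y$ are nearly equal.** For any real function $h$, the inequality $2h_xh_y\le h_x^2+h_y^2$ gives
$$\big\|\mathbb E[h_x\,xx^{\mathsf T}]\big\|^2=\sum_{x,y}p_xp_yh_xh_y\langle x,y\rangle^2\le\mathbb E[h_x^2\,x^{\mathsf T}\Sigma x]\le(1+s)N\,\mathbb Eh_x^2. \tag{11}$$
Take $h_x=x^{\mathsf T}Fx$. Then $\mathbb Eh_x^2$ is the Frobenius inner product of $F$ and $\mathbb E[h_x\,xx^{\mathsf T}]$. Cauchy–Schwarz and (11) give $\mathbb Eh_x^2\le(1+s)Ns^2$. Also, by (9),
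$$\mathbb E(\langle\mu,x\rangle-1)^2\le1-(1-s)|\mu|^2=O(s).$$
Hence $\mathbb Er_x^2=O(Ns^2+s)$.

Put $\delta^2=\sum_{x\in Y}\varepsilon_x^2$. From (7), $\sigma_x\ge0$ and the definition of $Y$,
$$\delta^2\le\frac{2}{(N-1)^2}\Big(2M\,\mathbb Er_x^2+(2M\,\mathbb E\sigma_x)^2\Big)=O(s^2+s/N). \tag{12}$$

**Step 3: $Y$ has exactly $M$ points.** By definition,
$$\sum_{x\in Y}\varepsilon_x=M-|Y|-M\eta.$$
The left side has absolute value at most $\sqrt{2M}\,\delta=O(N^{-1/2})$, and $M\eta=O(1/N)$. So the integer $M-|Y|$ is zero.

The terms outside $Y$ in (8) are negative, and $\psi(s)\ge s^2/5$ for small $s$. Therefore
$$\frac{s^2}5\le\sum_{x\in Y}p_x\varepsilon_x=\frac1M\sum_{x\in Y}(\varepsilon_x+\varepsilon_x^2)=-\eta+\frac{\delta^2}M\le\frac{\delta^2}M. \tag{13}$$
Together, (12) and (13) improve our estimates to $s=O(N^{-2})$ and $\delta=O(N^{-3/2})$.

**Step 4: exact orthogonality.** Let $X$ be the $M\times N$ matrix whose rows are the points of $Y$. Then
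$$X^{\mathsf T}X-MI=MF-C-L,$$
where
$$C=\sum_{x\in Y}\varepsilon_x\,xx^{\mathsf T},\qquad L=M\sum_{x\notin Y}p_x\,xx^{\mathsf T}.$$
By (10),
$$\|MF\|+\|L\|\le Ms+MN\eta=O(Ns)=O(1/N).$$
Apply (11) with $h_x=\varepsilon_x/p_x$ on $Y$ and $h_x=0$ elsewhere. This gives $\|C\|=O(N\delta)=O(N^{-1/2})$. So the integer matrix $X^{\mathsf T}X-MI$ has norm less than one, and it must vanish.

For each $x\in Y$ we now have
$$\sum_{y\in Y\setminus\{x\}}\langle x,y\rangle^2=MN-N^2=3N.$$
It follows that
$$\|C\|^2=\sum_{x,y\in Y}\varepsilon_x\varepsilon_y\langle x,y\rangle^2\ge(N^2-3N)\delta^2.$$
But $C=MF-L$ has norm $O(Ns)$, so $\delta=O(s)$. Now (13) gives $s^2=O(s^2/N)$, which forces $s=0$. Then $\delta=\eta=0$, so $P$ is uniform on $Y$. ∎

### 4.4 Proof of Theorem 3

Suppose $D(P\|\mathcal E)\ge n\log2-\log M$. Equation (2) and Lemma 7, applied to $P_{\mathcal E}$, give (6). By Proposition 8, $s=0$ and $P$ is uniform on $M$ points. Hence $P_{\mathcal E}=U$, and the divergence equals $n\log2-\log M$. This proves (1).

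In this equality case, the support forms an $M\times N$ sign matrix $X$ with $X^{\mathsf T}X=MI$. It is classical that such a matrix extends to a Hadamard matrix when $j=M-N\le3$. We include the argument.

The matrix $MI-XX^{\mathsf T}$ is positive semidefinite of rank $j$. It is therefore the Gram matrix of vectors $u_x\in\mathbb R^j$ with $|u_x|^2=j$ and $\langle u_x,u_y\rangle=-\langle x,y\rangle$ for $x\ne y$.

- If $j=1$, then $u_x=\pm1$.
- If $j=2$, all inner products are even, so any two of the vectors are parallel or orthogonal.
- If $j=3$, choose row signs as in Section 4.3. All inner products are then $3$ or $-1$, so the distinct vectors are among the vertices of a regular tetrahedron centered at the origin.

In each case an orthogonal map places all $u_x$ in $\{\pm1\}^j$. Append these vectors to the rows of $X$ and undo the sign changes. The result is a Hadamard matrix whose first column is all ones.

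Conversely, a Hadamard design of order $M\ge8$ has uniform pair marginals. It has $M$ distinct points, because two rows of a Hadamard matrix differ in $M/2>3$ places. By (2), it attains the bound.

For the asymptotic formula we use two known results. A Hadamard matrix of order $2(p+1)$ exists for every odd prime $p$ [13]. For large $z$, the interval $[z-z^{0.525},z]$ contains a prime [4]. So there is a Hadamard matrix of order $M'$ with $n<M'\le n+O(n^{0.525})$. It yields a distribution with uniform pair marginals and entropy at most $\log M'$. By (2) and Theorem 1,
$$\log(n+1)\le n\log2-D_2(n,2)\le\log M'=\log n+O(n^{-0.475}). \qquad ∎$$

## 5. Rauh's conjecture: proof of Theorem 4

**The formula.** Let $\mathcal E$ have dimension $d$ and any reference measure. Its sufficient statistics assign a point $A_x\in\mathbb R^d$ to each of the $N$ states. Put $r=\lceil N/(d+1)\rceil$, so that $N\ge(r-1)(d+1)+1$.

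Tverberg's theorem [17] says that any family of at least $(r-1)(d+1)+1$ points in $\mathbb R^d$ can be partitioned into $r$ parts whose convex hulls have a common point. So there are distributions $P_1\sim\dots\sim P_r$ supported on disjoint sets $Z_1,\dots,Z_r$. They have the same projection $Q$, and $Q(Z_i)\le1/r$ for some $i$. For this $i$,
$$D(P_i\|\mathcal E)=D(P_i\|Q)\ge-\log Q(Z_i)\ge\log r.$$

A *partition model* consists of the distributions that are constant on each block of a partition. Its maximal divergence is the logarithm of the largest block size [15]. A partition into $d+1$ blocks of size at most $r$ therefore attains the bound.

**The counterexample.** Let $\mathcal F_\tau$ be the family on $\{1,2,3,4\}$ with uniform reference measure and statistic $(0,0,1,1+\tau)$. The maximal divergence from $\mathcal F_0$ is $\log2$. The function $(P,\tau)\mapsto D(P\|\mathcal F_\tau)$ is an infimum of continuous functions, so it is upper semicontinuous. By compactness, $\max_PD(P\|\mathcal F_\tau)<\log3$ for some $\tau>0$.

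On seven points, take the uniform reference measure and
$$T=\operatorname{span}\{1,\ (0,0,0,0,1,1,1),\ (0,0,1,1+\tau,0,0,0)\}.$$
The resulting family $\mathcal E$ consists of the positive mixtures of members of $\mathcal F_\tau$ with the uniform distribution on $\{5,6,7\}$. The chain rule gives $\max_PD(P\|\mathcal E)\le\log3$, which is the optimal value for $N=7$, $d=2$.

By the formula, every family of smaller dimension has maximal divergence at least $\log4$. Thus $\mathcal E$ is dimension-optimal in the sense of [15], and it contains $U$. It is not a partition model, because $T$ has dimension three but separates four classes of points. ∎

## 6. Three variables: proof of Theorem 5

**Every global maximizer has at most $c$ atoms.** Let $p$ be a distribution on a finite set $\Omega$, and let $f_1,f_2,f_3$ map $\Omega$ to the three alphabets. Put
$$\Phi(p)=\sum_{i=1}^3H(f_i)-H(p).$$
This is at most the multi-information of $(f_1,f_2,f_3)$. Take $p$ to be a global maximizer, $\Omega$ its support, and $f_i$ the coordinates. Then $\Phi(p)$ is maximal over all choices of distribution and maps.

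Suppose $|\Omega|>c$, and let $\omega$ be an atom of smallest mass $\varepsilon$. If $\omega$ is alone in its $f_i$-fiber, some other fiber contains at least two atoms. Exchange the $f_i$-values of $\omega$ and one of these atoms, of mass $\varepsilon'\ge\varepsilon$. The two fiber masses change from $(\varepsilon,z+\varepsilon')$ to $(\varepsilon',z+\varepsilon)$ for some $z>0$, which does not decrease $H(f_i)$.

We may therefore assume that, for each $i$, the other atoms in the $f_i$-fiber of $\omega$ have total mass $y_i\ge\varepsilon$. The value $\Phi(p)$ is still maximal. Stationarity in $p$ gives
$$\log p(w)-\sum_{i=1}^3\log p\big(f_i=f_i(w)\big)=\Phi(p)\qquad\text{for all }w\in\Omega.$$
Let $p'$ be $p$ conditioned on $\Omega\setminus\{\omega\}$. Averaging this identity over $p'$ and subtracting it from $\Phi(p')$ gives
$$\Phi(p')-\Phi(p)=2\log(1-\varepsilon)+\frac1{1-\varepsilon}\sum_{i=1}^3y_i\log\Big(1+\frac\varepsilon{y_i}\Big).$$
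The function $y\log(1+\varepsilon/y)$ is increasing, and $\log(1-\varepsilon)\ge-\varepsilon/(1-\varepsilon)$. Hence
$$\Phi(p')-\Phi(p)\ge\frac{\varepsilon}{1-\varepsilon}(3\log2-2)>0,$$
a contradiction.

**Upper bound.** For a global maximizer, the support of $(X_1,X_2)$ is a bipartite graph with $a+b$ vertices and at most $c$ edges. It has at least $\ell$ connected components, counting isolated vertices. Group them into $\ell$ nonempty classes. Let class $i$ have $a_i$ and $b_i$ vertices on the two sides, and probability $\pi_i$. Since $H(X_3)\le H(X_1,X_2,X_3)$,
$$I\le H(X_1)+H(X_2)\le2\sum_{i:\pi_i>0}\pi_i\log\frac{\sqrt{a_ib_i}}{\pi_i}\le2\log\sum_i\sqrt{a_ib_i}.$$

**Attainment.** Take optimal pairs $(a_i,b_i)$, split the first two alphabets accordingly, and let $\pi_i$ be proportional to $\sqrt{a_ib_i}$. In each class with $a_ib_i>0$, couple the two uniform distributions using at most $a_i+b_i-1$ atoms. Such a coupling comes from superimposing the partitions of $[0,1]$ into $a_i$ and $b_i$ equal intervals.

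There are at most $a+b-\ell\le c$ atoms in total, so $X_3$ can label them injectively. All three inequalities above are then equalities. ∎

## 7. What remains open

Theorem 3 does not give the exact value for $n=5,6$, or for the multiples of four below $n_0$. The proof is effective, but I have not optimized $n_0$.

The $k$-interaction model has dimension $V_q(n,k)-1$. Theorems 1 and 4 therefore give, for all $q\ge2$ and $1\le k<n$,
$$\log\frac{q^n}{V_q(n,k)}\le D_q(n,k)\le\log\frac{q^n}{R_q(n,k)}.$$
These are the Gilbert–Varshamov and sphere-packing bounds for codes of minimum distance $k+1$, just as Matúš's bound is the Singleton bound. They show that $n\log q-D_q(n,k)=\Theta(\log n)$ for all fixed $q,k\ge2$. The leading constant for general nonbinary models is not determined here, nor is the exact rate when $k$ is proportional to $n$.
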